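\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\NRA}{NRA}
\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Renormings and property A]{Norm and numerical radius attaining operators: the renorming problem for property A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the continuum hypothesis, we construct a Banach space on which no equivalent norm has Lindenstrauss' property~A. Without additional axioms, we construct a Banach space which has property~A, and on which numerical radius attaining operators are dense, although its unit ball has no extreme points.
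\end{abstract}

\maketitle

\section{Introduction}

Banach spaces may be real or complex. The symbols $B_X$, $S_X$ and $X^*$ stand for the closed unit ball, the unit sphere and the dual of a Banach space $X$. The space of bounded linear operators from $X$ into $Y$ is $L(X,Y)$, shortened to $L(X)$ when $Y=X$. An operator $T\in L(X,Y)$ belongs to $\NA(X,Y)$, the set of \emph{norm attaining} operators, if $\|Tx\|=\|T\|$ for some $x\in S_X$. Put
$$
\Pi(X)=\bigl\{(x,x^*)\in S_X\times S_{X^*}\,:\,x^*(x)=1\bigr\}.
$$
The \emph{numerical radius} of $T\in L(X)$ is
$$
v(T)=\sup\bigl\{|x^*(Tx)|\,:\,(x,x^*)\in\Pi(X)\bigr\},
$$
and $\NRA(X)$ consists of the operators for which this supremum is attained. Following J.~Lindenstrauss \cite{Lin}, $X$ has \emph{property A} if $\NA(X,Y)$ is dense in $L(X,Y)$ for every $Y$, and $Y$ has \emph{property B} if the same holds for every $X$. The surveys \cite{Ac-survey,Mar-survey} contain the background on these notions, and \cite{CMM} gives an account of the denseness of $\NRA(X)$.

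All these properties depend on the particular norm. By results of J.~Bourgain \cite{Bou} and R.~Huff \cite{Huff}, \emph{every} equivalent norm on $X$ has property~A exactly when $X$ has the Radon-Nikod\'ym property. One may ask instead for \emph{some} good equivalent norm. Such a norm always exists for property~B (J.~Partington \cite{Par}) and, in the real case, for the denseness of numerical radius attaining operators (M.~Acosta \cite{Ac-beta}). For property~A, W.~Schachermayer \cite{Sch} introduced in 1983 a sufficient condition, property $\alpha$, and obtained it by renorming in all weakly compactly generated spaces. B.~Godun and S.~Troyanski \cite{GT} did the same in every space having a biorthogonal system whose cardinality is the density character of the space. As far as we know, it has remained open whether every Banach space can be renormed to have property~A.

There is a natural source of candidates for a counterexample. Under the continuum hypothesis (CH), K.~Kunen built a non-separable $C(K)$ space with no uncountable biorthogonal system (see \cite{Neg}), and M.~Jim\'enez Sevilla and J.~Moreno \cite{JM} showed that its equivalent norms have too few denting points to satisfy property $\alpha$. The difficulty is to pass from $\alpha$ to A. Lindenstrauss \cite[Theorem~2]{Lin} proved that the unit ball of a space with property~A is the closed convex hull of its exposed points \emph{provided that the space has an equivalent strictly convex norm}, and of its strongly exposed points \emph{provided that it has an equivalent locally uniformly rotund norm}. The second conclusion was strengthened in \cite{JMR}, under the same proviso, which Kunen's space does not satisfy. So a second question arises: are these renorming hypotheses needed?

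In this paper we answer both questions. Under CH, there is a Banach space with \textbf{no equivalent norm having property A} (Theorem~\ref{theorem}). Its density character is $\omega_1$, and for this density some additional axiom is unavoidable (Corollary~\ref{cor-independence}). We do not know whether the usual axioms alone provide a counterexample of larger density. Second, with no additional axioms, there is a Banach space with \textbf{property A and no extreme points} in its unit ball (Example~\ref{example-positive}). Hence neither hypothesis can be removed from Lindenstrauss' theorem, and the first result cannot be obtained by counting denting points.

Both results have a counterpart for the numerical radius. In fact, we get the first one from a stronger statement about numerical radius attaining operators on a sum $Y\oplus_\infty X$. The use of such sums is due to R.~Pay\'a \cite{Paya}, and it is also the basis of the counterexamples in \cite{AAP,CMM}. In those papers the first summand has a smooth dual, and the second one carries a particular norm with a very flat unit ball. We have to handle all equivalent norms on $X$ at once, so we replace smoothness by a special norm on $c_0$, and flatness by a combinatorial property of a scattered topological space.

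Section~\ref{sect-example} contains the counterexample to the renorming problem. In section~\ref{sect-positive} we discuss the role of CH, give a new condition which yields the denseness of both norm attaining and numerical radius attaining operators, and use it to construct the space without extreme points.

\section{The example}\label{sect-example}

Our main result is the following.

\begin{theorem}\label{theorem}
Assume CH. There is a Banach space which fails property A under every equivalent norm.
\end{theorem}

A single range space will serve for all the norms. In this section $Y$ denotes the space of null sequences $(y(n))_{n\geq0}$ with the norm
$$
\|y\|=\sum_{k=0}^\infty 2^{-k-1}m_k(y),\qquad\text{where}\quad m_k(y)=\sup_{n\geq k}|y(n)|.
$$
Then $\|y\|\leq\|y\|_\infty\leq2\|y\|$. We write $e_n$ and $e_n^*$ for the unit vectors and the coordinate functionals. Given a Banach space $X$ and operators $A\in L(Y)$ and $B\in L(X,Y)$, define $T_{A,B}\in L(Y\oplus_\infty X)$ by
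$$
T_{A,B}(y+x)=Ay+Bx\qquad(y\in Y,\ x\in X).
$$
The theorem is contained in the next statement.

\begin{example}\label{example-main}
{\slshape Assume CH. There is a locally compact Hausdorff space $\Omega$ such that $C_0(\Omega)$ has density character $\omega_1$ and the following holds. If $X$ is any non-separable closed subspace of $C_0(\Omega)$, endowed with any equivalent norm, then there is $B\in L(X,Y)$ such that $T_{0,B}$ is not in the closure of $\NRA(Y\oplus_\infty X)$ and $B$ is not in the closure of $\NA(X,Y)$.}
\end{example}

Separable spaces can be renormed with property~A \cite{Sch}. Thus a closed subspace of this $C_0(\Omega)$ admits such a renorming if and only if it is separable.

The proof uses a lemma on $Y$, a proposition deduced from it, and a lemma producing $\Omega$. Only the last one needs CH. We shall rely on the following facts about $\ell_\infty$-sums, in which $P_Y$ and $P_X$ are the projections onto the summands.

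\begin{lemma}[{\cite[Lemma~1.2]{Paya}}]\label{lemma-Paya}
Let $W=Y\oplus_\infty X$.
\begin{enumerate}
\item If $T\in\NRA(W)$ satisfies $v(P_YT)>v(P_XT)$, then $P_YT\in\NRA(W)$.
\item For $A\in L(Y)$ and $B\in L(X,Y)$,
$$
v(T_{A,B})=\sup\bigl\{|y^*(Ay+Bx)|\,:\,(y,y^*)\in\Pi(Y),\ x\in B_X\bigr\},
$$
and $T_{A,B}\in\NRA(W)$ exactly when the supremum is a maximum.
\end{enumerate}
\end{lemma}

Taking $y=Bx/\|Bx\|$ in (2), we see that $v(T_{A,B})\geq\|B\|$, that $v(T_{0,B})=\|B\|$, and that
\begin{equation}\label{eq-NA-NRA}
B\in\NA(X,Y)\quad\Longrightarrow\quad T_{0,B}\in\NRA(Y\oplus_\infty X).
\end{equation}

The norm of $Y$ was chosen so that attaining the numerical radius produces a point of continuity.

\begin{lemma}\label{lemma-on-Y}
Let $X$ be a Banach space and suppose that $T_{A,B}\in\NRA(Y\oplus_\infty X)$. Then there is $x_0\in B_X$ such that $\|Bx_0\|\geq\|B\|-\|A\|$ and the restriction of $B$ to $B_X$ is weak-to-norm continuous at $x_0$.
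\end{lemma}

\begin{proof}
By Lemma~\ref{lemma-Paya}.(2), after rotating $x$, there are $(y_0,y_0^*)\in\Pi(Y)$ and $x_0\in B_X$ with
\begin{equation}\label{eq-max}
|y^*(Ay)|+|y^*(Bx)|\leq|y_0^*(Ay_0)|+|y_0^*(Bx_0)|=v(T_{A,B})
\end{equation}
for all $(y,y^*)\in\Pi(Y)$ and $x\in B_X$. As $v(T_{A,B})\geq\|B\|$, we have $\|Bx_0\|\geq\|B\|-\|A\|$.

The functionals $\sum_k2^{-k-1}g_k$, where $g_k\in B_{\ell_1}$ is supported in $[k,\infty)$, form a weak$^*$-compact absolutely convex set whose support function is the norm of $Y$. This set is therefore $B_{Y^*}$. Write $y_0^*=\sum_k2^{-k-1}g_k$ in this way. Since $y_0^*(y_0)=\|y_0\|$, we have $g_k(y_0)=m_k(y_0)$ for every $k$. In particular, the $n$-th coordinate of $g_k$ vanishes whenever $|y_0(n)|<m_k(y_0)$.

Suppose that the continuity fails. Then there are $\eps>0$, a net $(x_j)$ in $B_X$ converging weakly to $x_0$, and integers $n_j$ with $|[Bx_j-Bx_0](n_j)|>2\eps$. Necessarily $n_j\to\infty$, so we may assume that $|[Bx_j](n_j)|>\eps$ for all $j$. Fix $K\in\N$ and put
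$$
t=2^{-K},\qquad s=m_K(y_0),\qquad u^*=\sum_{k<K}2^{-k-1}g_k.
$$
Observe that
\begin{equation}\label{eq-u}
|u^*(y)|\geq|y_0^*(y)|-t\,m_K(y)\qquad(y\in Y).
\end{equation}
We only consider $j$ so large that $n_j\geq K$ and, if $s>0$, that $|y_0(n_j)|<s$. Choose a modulus-one scalar $\theta_j$ with
$$
\bigl|u^*(Bx_j)+t\,\overline{\theta_j}\,[Bx_j](n_j)\bigr|=|u^*(Bx_j)|+t\,\bigl|[Bx_j](n_j)\bigr|,
$$
and define
$$
y_j=y_0+\bigl(\theta_js-y_0(n_j)\bigr)e_{n_j},\qquad
y_j^*=u^*+\sum_{k=K}^{n_j}2^{-k-1}\overline{\theta_j}\,e_{n_j}^*+\sum_{k>n_j}2^{-k-1}g_k.
$$
If $s=0$, then $y_j=y_0$. In any case, $m_k(y_j)=s$ for $K\leq k\leq n_j$, while $m_k(y_j)=m_k(y_0)=g_k(y_j)$ for the remaining $k$. Hence
$$
y_j^*\in B_{Y^*},\qquad y_j^*(y_j)=\|y_j\|,\qquad 1\leq\|y_j\|\leq1+ts.
$$

Now, $\|y_j^*-u^*-t\,\overline{\theta_j}\,e_{n_j}^*\|\to0$, so
$$
\liminf_j|y_j^*(Bx_j)|\geq|u^*(Bx_0)|+t\eps.
$$
Moreover, $y_j\to y_0$ weakly and $\limsup_j|[Ay_j](n_j)|\leq2s\|A\|$, which gives
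$$
\liminf_j|y_j^*(Ay_j)|\geq|u^*(Ay_0)|-2ts\|A\|.
$$
Replacing $y_j$ by $y_j/\|y_j\|$ decreases $|y_j^*(Ay_j)|$ by at most $ts\|A\|$. We apply \eqref{eq-max} to the pair $(y_j/\|y_j\|,y_j^*)$ and the point $x_j$, use \eqref{eq-u}, and divide by $t$. The result is
$$
\eps\leq m_K(Ay_0)+m_K(Bx_0)+3\|A\|\,m_K(y_0).
$$
The right-hand side tends to zero as $K\to\infty$, a contradiction.
\end{proof}

We deduce a necessary condition for denseness which, unlike those in \cite{Lin}, assumes nothing about the renormings of $X$. By \eqref{eq-NA-NRA}, it applies to every space with property~A.

\begin{proposition}\label{prop-necessary}
Let $X$ be a Banach space such that $T_{0,B}$ is in the closure of $\NRA(Y\oplus_\infty X)$ for every $B\in L(X,Y)$. Let $(x_n^*)_{n\geq1}$ be a sequence in $X^*$ converging weak$^*$ to $x^*\neq0$. Then there are a non-empty relatively weakly open subset $U$ of $B_X$ and $n_0\in\N$ such that
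$$
|x_n^*(x)|\geq\tfrac14\|x^*\|\qquad(x\in U,\ n\geq n_0).
$$
\end{proposition}

\begin{proof}
Assume $\|x^*\|=1$ and write $h_n=x_n^*-x^*$, $C=\sup_n\|h_n\|$, $M=8(C+1)$ and $\delta=1/24$. The operator $B\in L(X,Y)$ given by
$$
Bx=\bigl(Mx^*(x),h_1(x),h_2(x),\dots\bigr)
$$
satisfies
\begin{equation}\label{eq-B}
\tfrac M2|x^*(x)|\leq\|Bx\|\leq\tfrac M2|x^*(x)|+C\qquad(x\in B_X).
\end{equation}
Take operators $T_m\in\NRA(Y\oplus_\infty X)$ converging to $T_{0,B}$. Then $v(P_YT_m)\to\|B\|>0$ and $v(P_XT_m)\to0$, so $P_YT_m$ attains its numerical radius for large $m$ by Lemma~\ref{lemma-Paya}.(1). Thus there are $A'$ and $B'$ with $\|A'\|<\delta$, $\|B'-B\|<\delta$ and $T_{A',B'}\in\NRA(Y\oplus_\infty X)$.

Let $x_0$ be the point given by Lemma~\ref{lemma-on-Y} for $T_{A',B'}$. We have $\|Bx_0\|\geq\|B\|-3\delta\geq\frac M2-1$, and \eqref{eq-B} yields $|x^*(x_0)|\geq3/4$. Choose a relatively weakly open neighborhood $U$ of $x_0$ in $B_X$ on which $\|B'x-B'x_0\|<\delta$. For $x\in U$ we get $\|Bx-Bx_0\|_\infty\leq6\delta=1/4$, and so
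$$
|x_n^*(x)|\geq|x^*(x)|-|h_n(x)|\geq\tfrac34-\tfrac1{32}-\tfrac14-|h_n(x_0)|.
$$
Since $h_n(x_0)\to0$, the proof is complete.
\end{proof}

We turn to the space $\Omega$. Its construction is a variant of the Kunen line \cite{JKR} and of its version for all finite powers \cite{Neg}. What we need in addition is that some coordinates of a tuple can be sent to infinity while the others converge. A family of $k$-tuples $t^\xi=(t_1^\xi,\dots,t_k^\xi)$ will be called \emph{disjoint} if the entries $t_i^\xi$ are distinct for distinct pairs $(\xi,i)$.

\begin{lemma}\label{lemma-on-Omega}
Assume CH. There is a first countable, locally compact Hausdorff topology on $\Omega=\omega_1$, in which initial segments are open, with the following property. For every disjoint family $(t^\xi)_{\xi<\omega_1}$ in $\Omega^k$ and every $J\subseteq\{1,\dots,k\}$, there are $\eta<\omega_1$ and a sequence $(\xi_n)$ of distinct indices such that
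\begin{itemize}
\item for $i\in J$, the sequence $(t_i^{\xi_n})_n$ converges to $t_i^\eta$;
\item for $i\notin J$, the sequence $(t_i^{\xi_n})_n$ eventually leaves every compact subset of $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Delta$ be the Cantor set with its usual metric. Fix an injection $r:\omega_1\longrightarrow\Delta$, which we also apply coordinatewise to tuples. For $U\subseteq\omega_1$ and $V\subseteq\Delta$, write $U[V]=U\cap r^{-1}(V)$. An \emph{array of width $k$} is a disjoint sequence $d=(d^n)_{n\in\N}$ of $k$-tuples of countable ordinals. By CH there are only $\omega_1$ arrays, so we can assign to each array $d$, in a one-to-one way, an ordinal $h(d)<\omega_1$ greater than all its entries.

We construct by recursion sets $U_\alpha$ $(\alpha<\omega_1)$ with the following properties.
\begin{enumerate}
\item[(a)] $\alpha\in U_\alpha\subseteq[0,\alpha]$, and $r(U_\alpha)$ is closed in $\Delta$.
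\item[(b)] If $\beta\in U_\alpha$, then $U_\alpha[V]=U_\beta[V]$ for some clopen neighborhood $V$ of $r(\beta)$.
\item[(c)] Let $d$ be an array of width $k$, let $J\subseteq I\subseteq\{1,\dots,k\}$, and let $\alpha_i\geq h(d)$ $(i\in I)$ be distinct ordinals. Put
$$
N=\bigl\{n\in\N\,:\,d_i^n\in U_{\alpha_i}\text{ for }i\in J,\quad d_i^n\notin U_{\alpha_i}\text{ for }i\in I\setminus J\bigr\}.
$$
If $q\in\Delta^k$ is a cluster point of $(r(d^n))_{n\in\N}$ and $q_i=r(\alpha_i)$ for all $i\in I$, then $q$ is a cluster point of $(r(d^n))_{n\in N}$.
\end{enumerate}

Condition (c) is trivial when $I$ is empty. At stage $\alpha$ we take care of the data $(d,I,J,(\alpha_i))$ for which $\max_i\alpha_i=\alpha$. There are countably many of them. Fix one, let $j\in I$ be the index with $\alpha_j=\alpha$, and let $Q_0$ be a countable dense subset of the set of points $q$ satisfying the hypothesis of (c). For $q\in Q_0$, condition (c) is already available for $I\setminus\{j\}$ and $J\setminus\{j\}$. It provides an infinite set $N_q\subseteq\N$ along which $r(d^n)\to q$, and all of whose elements meet the requirements defining $N$ for $i\in I\setminus\{j\}$. The set
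$$
E=\{d_j^n\,:\,n\in N_q\}
$$
is an infinite subset of $[0,\alpha)$, and its image under $r$ converges to $r(\alpha)$. If $E\cap U_\alpha$ and $E\setminus U_\alpha$ are both infinite, then $q$ satisfies the conclusion of (c). The cluster points of a sequence form a closed set, so (c) will hold at this stage as soon as $U_\alpha$ splits in this way each of the countably many sets $E$ so obtained.

If there are no such sets, put $U_\alpha=\{\alpha\}$. Otherwise, list them as $(E_m)_{m\in\N}$, repeating each one infinitely often. Choose points $\sigma_m,\tau_m\in E_m$, all different, whose images under $r$ are within $1/m$ of $r(\alpha)$. Each $r(\sigma_m)$ is isolated in the compact set formed by $r(\alpha)$ and all the points $r(\sigma_l)$ and $r(\tau_l)$. Hence there are pairwise disjoint clopen sets $V_m\ni r(\sigma_m)$, of diameter less than $1/m$, which contain neither $r(\alpha)$ nor any $r(\tau_l)$. Define
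$$
U_\alpha=\{\alpha\}\cup\bigcup_{m\in\N}U_{\sigma_m}[V_m].
$$
This set contains every $\sigma_m$ and no $\tau_m$, so (c) holds. The sets $V_m$ converge to $r(\alpha)$, which gives (a). Condition (b) follows from the equality $U_\alpha[V_m]=U_{\sigma_m}[V_m]$ and the induction hypothesis. The recursion is complete.

By (b), the sets $U_\alpha[V]$, with $V$ a clopen neighborhood of $r(\alpha)$, form a base of open neighborhoods of $\alpha$ for a first countable topology, and $r$ maps each $U_\alpha$ homeomorphically onto $r(U_\alpha)$. By (a), $U_\alpha$ is compact and initial segments are open. The topology is Hausdorff because $r$ is continuous and injective.

Finally, let $(t^\xi)$ and $J$ be as in the statement. Choose an array $d$ made of members of the family such that $\{r(d^n):n\in\N\}$ is dense in $\{r(t^\xi):\xi<\omega_1\}$. By disjointness, there is $\eta$ with $t_i^\eta\geq h(d)$ for all $i$. The point $q=r(t^\eta)$ is not a term of $(r(d^n))$, so it is a cluster point of this sequence. Apply (c) with $I=\{1,\dots,k\}$ and $\alpha_i=t_i^\eta$. We get a subsequence along which $r(d^n)\to q$, and $d_i^n\in U_{\alpha_i}$ exactly when $i\in J$. For $i\in J$, this means that $d_i^n\to\alpha_i$. For $i\notin J$, the only possible cluster point of $(d_i^n)$ in $\Omega$ is $\alpha_i$, since $r$ is continuous and injective, and it is ruled out by its neighborhood $U_{\alpha_i}$. So this sequence eventually leaves every compact set.
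\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Example~\ref{example-main}]
Let $\Omega$ be given by Lemma~\ref{lemma-on-Omega}. Its compact subsets are countable, because they are covered by the open initial segments. It follows that every function in $C_0(\Omega)$ has countable support, and that every finite Radon measure on $\Omega$ is carried by a countable set. Consequently, $C_0(\Omega)^*=\ell_1(\Omega)$, and the weak and the pointwise topologies agree on bounded subsets of $C_0(\Omega)$. For each $\xi<\omega_1$, the functions vanishing outside $[0,\xi)$ form a separable subspace. Thus the density character of $C_0(\Omega)$ is $\omega_1$.

Let $X$ be a non-separable closed subspace, and let $B_X$ be the unit ball of an equivalent norm on it. By \eqref{eq-NA-NRA}, it is enough to find $B$ such that $T_{0,B}$ is not in the closure of $\NRA(Y\oplus_\infty X)$. Suppose that there is none, so that Proposition~\ref{prop-necessary} applies to $X$. Write $\delta_\alpha\in X^*$ for the evaluation at $\alpha\in\Omega$.

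Fix $\xi<\omega_1$. As $X$ is not separable, the set $\{\alpha\geq\xi:\delta_\alpha\neq0\}$ is uncountable. By Lemma~\ref{lemma-on-Omega} with $k=1$ and $J=\{1\}$, it contains a sequence of distinct points $\alpha_n$ together with its limit $\alpha$. Then $\delta_{\alpha_n}\to\delta_\alpha\neq0$ in the weak$^*$ topology, and Proposition~\ref{prop-necessary} gives a set $U$. Pick $x_\xi\in U$. There are a finite set $F_\xi\subseteq\Omega$ and $0<\eps_\xi\leq\frac14\|\delta_\alpha\|$ such that $U$ contains every $x\in B_X$ with $|x-x_\xi|<\eps_\xi$ on $F_\xi$. Let $\beta_\xi=\alpha_n$, where $n\geq n_0$ is chosen so that $\alpha_n\notin F_\xi$. We have $\beta_\xi\geq\xi$ and
\begin{equation}\label{eq-key}
x\in B_X,\quad|x-x_\xi|<\eps_\xi\ \text{ on }F_\xi\quad\Longrightarrow\quad|x(\beta_\xi)|\geq\eps_\xi.
\end{equation}

We now pass several times to an uncountable set of indices. First, we may assume that the points $\beta_\xi$ are distinct and that $\eps_\xi\geq\eps$ for a fixed $\eps>0$. Next, by the $\Delta$-system lemma, we may assume that the sets $F_\xi\cup\{\beta_\xi\}$ have the same size and that any two of them intersect in a fixed finite set $R$. Discarding finitely many indices, $\beta_\xi\notin R$ for all $\xi$. So we can write
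$$
F_\xi=R\cup\{t_1^\xi,\dots,t_{k-1}^\xi\},\qquad\beta_\xi=t_k^\xi,
$$
where $(t^\xi)$ is a disjoint family of $k$-tuples. Last, since the scalar field is separable, we may assume that, for all $\xi$ and $\eta$,
\begin{equation}\label{eq-close}
|x_\eta-x_\xi|<\eps\ \text{ on }R,\qquad\bigl|x_\eta(t_i^\eta)-x_\xi(t_i^\xi)\bigr|<\eps/2\quad(i<k).
\end{equation}

Apply Lemma~\ref{lemma-on-Omega} with $J=\{1,\dots,k-1\}$ to get $\eta$ and $(\xi_n)$. The function $x_\eta$ is continuous and vanishes at infinity. Hence, for $\xi=\xi_n$ with $n$ large enough,
$$
\bigl|x_\eta(t_i^\xi)-x_\eta(t_i^\eta)\bigr|<\eps/2\quad(i<k),\qquad|x_\eta(\beta_\xi)|<\eps.
$$
Together with \eqref{eq-close}, the first inequalities show that $|x_\eta-x_\xi|<\eps$ on $F_\xi$. The last one then contradicts \eqref{eq-key} for $x=x_\eta$.
\end{proof}

\section{Some positive results}\label{sect-positive}

We first explain why an additional axiom appears in Theorem~\ref{theorem}. S.~Todorcevic \cite{Tod} proved that, under Martin's Maximum, every non-separable real Banach space has an uncountable biorthogonal system. By the result of \cite{GT} quoted in the introduction, every real space of density $\omega_1$ can then be renormed with property $\alpha$, hence with property~A. Martin's Maximum is consistent relative to a supercompact cardinal \cite{FMS}. Combining this with Example~\ref{example-main}, we obtain the following.

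\begin{corollary}\label{cor-independence}
The statement ``every real Banach space of density character $\omega_1$ has an equivalent norm with property A'' is false under CH and true under Martin's Maximum. In particular, it is independent of ZFC, provided that the existence of a supercompact cardinal is consistent.
\end{corollary}

No additional axioms are used from now on. Our next goal is a sufficient condition for denseness which does not force the existence of extreme points.

We say that a Banach space $X$ has \emph{property $\alpha_\sigma$} if there are a partially ordered set $P$, a family $\{x_p:p\in P\}\subseteq B_X$ and a constant $0\leq\rho<1$ such that:
\begin{enumerate}
\item[$(i)$] the closed absolutely convex hull of $\{x_p:p\in P\}$ is $B_X$;
\item[$(ii)$] every increasing sequence in $P$ has an upper bound;
\item[$(iii)$] for every $p\in P$ and every finite set $F\subseteq X^*$, there is $q\geq p$ such that $x^*(x_r)=x^*(x_p)$ for all $r\geq q$ and $x^*\in F$;
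\item[$(iv)$] for every $p\in P$, there are $q\geq p$ and $f\in S_{X^*}$ such that $f(x_r)=1$ if $r\geq q$, and $|f(x_r)|\leq\rho$ for all other $r\in P$.
\end{enumerate}
When the order of $P$ is equality, this is precisely Schachermayer's property $\alpha$. For that property, the denseness of norm attaining operators is proved in \cite{Sch}, and that of numerical radius attaining operators was obtained by Acosta with nuclear perturbations (see \cite[\S3]{CMM}). The proof below combines Schachermayer's perturbation with a stabilization argument of the kind used by M.~Day \cite{Day} and R.~Haydon \cite{Hay} to rule out strictly convex renormings.

\begin{theorem}\label{theorem-positive}
Let $X$ have property $\alpha_\sigma$ and let $\eps>0$.
\begin{enumerate}
\item[(a)] For every non-zero Banach space $Y$ and every $T\in L(X,Y)$, there is a rank-one operator $S$ with $\|S\|=\eps$ and $T+S\in\NA(X,Y)$.
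\item[(b)] For every $T\in L(X)$, there is a rank-one operator $S$ with $\|S\|=\eps$ and $T+S\in\NRA(X)$.
\end{enumerate}
In particular, $X$ has property A, $\NRA(X)$ is dense in $L(X)$, and every compact operator on $X$ is a limit of compact operators in $\NRA(X)$.
\end{theorem}

\begin{proof}
Call a bounded real function $\varphi$ on $P$ \emph{persistent} if, for every $p$, there is $q\geq p$ such that $\varphi(r)\geq\varphi(p)$ for all $r\geq q$. We claim that, for such a function, there are $q$ and $f$ as in $(iv)$ and a number $m$ such that
\begin{equation}\label{eq-constant}
\varphi(r)=m\quad(r\geq q),\qquad m>\sup\varphi-\eps(1-\rho).
\end{equation}
Indeed, start with $p_1$ satisfying $\varphi(p_1)>\sup\varphi-\eps(1-\rho)$. Given $p_n$, choose $q_n\geq p_n$ such that $\varphi(r)\geq\varphi(p_n)$ for $r\geq q_n$, and then $p_{n+1}\geq q_n$ with
$$
\varphi(p_{n+1})>\sup\{\varphi(r):r\geq q_n\}-1/n.
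$$
Let $p$ be an upper bound of this sequence. Every $r\geq p$ satisfies $\varphi(r)\geq\varphi(p_1)$ and $\varphi(p_{n+1})\leq\varphi(r)\leq\varphi(p_{n+1})+1/n$ for all $n$. So $\varphi$ is constant on $\{r:r\geq p\}$, and the claim follows by applying $(iv)$ to $p$.

(a). Put $\varphi(p)=\|Tx_p\|$, so that $\sup\varphi=\|T\|$ by $(i)$. To see that $\varphi$ is persistent, take $y^*\in S_{Y^*}$ with $y^*(Tx_p)=\varphi(p)$ and apply $(iii)$ to $T^*y^*$. Let $q$, $f$ and $m$ be as in \eqref{eq-constant}, write $Tx_q=my$ with $y\in S_Y$, and define $Sx=\eps f(x)y$. Then $\|(T+S)x_r\|\leq m+\eps$ for $r\geq q$, with equality for $r=q$. For any other $r$,
$$
\|(T+S)x_r\|\leq\|T\|+\eps\rho<m+\eps.
$$
By $(i)$, the operator $T+S$ attains its norm at $x_q$.

(b). For $T\in L(X)$ and $p\in P$, define
$$
\varphi_T(p)=\max\bigl\{|x^*(Tx_p)|\,:\,(x_p,x^*)\in\Pi(X)\bigr\}
$$
if $\|x_p\|=1$, and $\varphi_T(p)=0$ otherwise. The maximum exists by weak$^*$ compactness. Applying $(iii)$ to $x^*$ and $T^*x^*$, where $x^*$ gives the maximum, we see that $\varphi_T$ is persistent. Let us show that
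\begin{equation}\label{eq-radius}
v(T)=\sup\varphi_T\qquad\bigl(T\in L(X)\bigr).
\end{equation}
Only the inequality $\leq$ needs a proof. Fix $(x,x^*)\in\Pi(X)$. Rotating $T$, we may assume that $a=x^*(Tx)\geq0$. For $t>0$ we have $\|\mathrm{Id}+tT\|\geq1+ta$, so by $(i)$ there are $p\in P$ and $z^*\in S_{X^*}$ with
$$
\re z^*(x_p+tTx_p)>1+ta-t^2.
$$
Therefore $|z^*(Tx_p)|>a-t$ and $|z^*(x_p)|>1-t(\|T\|+t)$. After rotating $z^*$, we may write $z^*(x_p)=1-s$ with $0\leq s\leq t(\|T\|+t)$. Using $(iii)$ and then $(iv)$, we find $q\geq p$ and $f$ as in $(iv)$ such that $z^*(x_r)=1-s$ and $z^*(Tx_r)=z^*(Tx_p)$ for all $r\geq q$. Put $\lambda=s/(1-\rho)$. The functional $z^*+\lambda f$ takes the value $1+\lambda\rho$ at $x_r$ when $r\geq q$, and its modulus is at most $1+\lambda\rho$ at all other $x_r$. By $(i)$, the pair $\bigl(x_q,(z^*+\lambda f)/(1+\lambda\rho)\bigr)$ belongs to $\Pi(X)$, and so
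$$
\varphi_T(q)\geq\frac{a-t-\lambda\|T\|}{1+\lambda\rho}.
$$
The right-hand side tends to $a$ as $t\to0$, which proves \eqref{eq-radius}.

Now take $q$, $f$ and $m$ as in \eqref{eq-constant} for $\varphi=\varphi_T$. Since $f(x_q)=1$, we have $\|x_q\|=1$. Choose $x^*$ with $(x_q,x^*)\in\Pi(X)$ and $x^*(Tx_q)=m\theta$, where $|\theta|=1$, and define $Sx=\eps\theta f(x)x_q$. For every $r$,
$$
\varphi_{T+S}(r)\leq\varphi_T(r)+\eps|f(x_r)|\leq m+\eps,
$$
as is seen by considering separately the case $r\geq q$ and the remaining one. By \eqref{eq-radius}, $v(T+S)\leq m+\eps=|x^*((T+S)x_q)|$. Hence $T+S\in\NRA(X)$.
\end{proof}

Our last result is the space without extreme points. It should be compared with \cite{AAP,CMM,Lin,Paya}, where flatness of a unit ball at all its points is the reason why denseness fails. We write $\ell_\infty^c(\Gamma)$ for the space of bounded, countably supported functions on a set $\Gamma$, with the supremum norm, and $e_\gamma$ for its unit vectors.

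\begin{example}\label{example-positive}
{\slshape Let $Z$ be a Banach space (possibly $\{0\}$), let $0<\rho<1$, and let $\Gamma$ be an infinite set with $|\Gamma|^{\aleph_0}=|\Gamma|\geq|Z|$. Then $X_0=Z\oplus_\infty\ell_\infty^c(\Gamma)$ has an equivalent norm such that the resulting space $X$ satisfies the following.
\begin{enumerate}
\item[(a)] $\rho B_{X_0}\subseteq B_X\subseteq B_{X_0}$, and $Z$ is isometrically a $1$-complemented subspace of $X$.
\item[(b)] $X$ has property $\alpha_\sigma$. In particular, $X$ has property A and $\NRA(X)$ is dense in $L(X)$.
\item[(c)] $B_X$ has no extreme points, and all its non-empty relatively weakly open subsets have diameter two.
\end{enumerate}}
\end{example}

\begin{proof}
For $x=(z,u)\in X_0$, write $x(\gamma)=u(\gamma)$ and $\supp x=\supp u$. For a countable set $D\subseteq\Gamma$, put
$$
N_D=\{(0,u)\in X_0\,:\,u=0\text{ on }D\}.
$$
Every $x^*\in X_0^*$ vanishes on some $N_D$. Indeed, take a sequence $(u_n)$ in the unit ball of $\ell_\infty^c(\Gamma)$ along which $|x^*(u_n)|$ tends to the norm of the restriction of $x^*$ to this space, and let $D$ be the union of their supports. If $u\in N_D$ has norm one, then $\|u_n+\theta u\|\leq1$ for all $n$ and all $|\theta|=1$, which forces $x^*(u)=0$.

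Let $P_0$ be the set of pairs $p=(x_p,D_p)$, where $D_p\subseteq\Gamma$ is countable, $x_p\in B_{X_0}$ and $\supp x_p\subseteq D_p$. We order it by
$$
p\leq q\quad\Longleftrightarrow\quad D_p\subseteq D_q\ \text{ and }\ x_q-x_p\in N_{D_p}.
$$
The hypothesis on $\Gamma$ gives $|P_0|=|\Gamma|>\aleph_0$. Split $\Gamma$ into two sets $\Gamma_0$ and $\Gamma_1$ of cardinality $|\Gamma|$. By transfinite recursion, choose an injection $c:P_0\longrightarrow\Gamma_1$ with $c(p)\notin D_p$ for every $p$. Let $P$ be the set of those $q\in P_0$ which satisfy, for every $p\in P_0$,
\begin{equation}\label{eq-admissible}
|x_q(c(p))|>\rho\quad\Longrightarrow\quad x_q(c(p))=1\ \text{ and }\ p\leq q.
\end{equation}
Observe that if $q\in P$ and $q\leq r\in P_0$, then $r$ satisfies \eqref{eq-admissible} whenever $c(p)\in D_q$. So, to check that $r\in P$, one only has to look at the coordinates in $D_r\setminus D_q$.

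Define $B_X$ to be the closed absolutely convex hull of $\{x_q:q\in P\}$. Condition \eqref{eq-admissible} is vacuous for $(x,\supp x)$ when $x\in\rho B_{X_0}$ or $x\in B_Z$. Together with the inclusion $B_X\subseteq B_{X_0}$, this gives (a).

Let us prove (b). Condition $(i)$ holds by definition. If $(q_n)$ is an increasing sequence in $P$, then the vectors $x_{q_n}$ have a common component in $Z$, and $x_{q_{n+1}}$ agrees with $x_{q_n}$ on $D_{q_n}$. Gluing them on $\bigcup_nD_{q_n}$ gives an upper bound, which lies in $P$ by the observation above. This is $(ii)$. For $(iii)$, choose a countable set $D$ such that all functionals in $F$ vanish on $N_D$, and take $q=(x_p,D_p\cup D)\in P$. For $(iv)$, given $p\in P$, put
$$
q=\bigl(x_p+e_{c(p)},\,D_p\cup\{c(p)\}\bigr),\qquad f(x)=x(c(p)).
$$
Then $q\geq p$, and $q\in P$ because $c$ is injective. Clearly $f(x_r)=1$ for $r\geq q$, and $f\in S_{X^*}$. If $r\in P$ and $|f(x_r)|>\rho$, then \eqref{eq-admissible} gives $r\geq p$ and $x_r(c(p))=1$, that is, $r\geq q$.

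For (c), fix $x\in B_X$. It belongs to the closed absolutely convex hull of a sequence $(x_{q_n})$ with $q_n\in P$. Let $\gamma\in\Gamma_0\setminus\bigcup_nD_{q_n}$. For every $n$ and every scalar $|\lambda|\leq1$, the pair $(x_{q_n}+\lambda e_\gamma,D_{q_n}\cup\{\gamma\})$ is in $P$, because $\gamma$ is not in the range of $c$. Taking absolutely convex combinations and limits, we obtain
$$
x\pm e_\gamma\in B_X.
$$
Thus $x$ is not an extreme point. This holds for all but countably many $\gamma\in\Gamma_0$, and each functional vanishes at all but countably many $e_\gamma$. So any given weak neighborhood of $x$ in $B_X$ contains $x+e_\gamma$ and $x-e_\gamma$ for some $\gamma$. The distance between these points is two, since $B_X\subseteq B_{X_0}$.
\end{proof}

\end{document}
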